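# The categorified Grothendieck–Riemann–Roch theorem without rigidity or affineness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoyois, Safronov, Scherotzke and Sibilla proved that the $S^1$-equivariant categorified Chern character commutes with pushforward along a rigid symmetric monoidal functor. We prove such a theorem for every symmetric monoidal functor along which dualizable modules can be pushed forward. The right adjoint in their formula is replaced by a transfer, and we show that no Todd class can substitute for it. We also prove the theorem for sheaves of categories on prestacks that need not be 1-affine. For colimits of smooth proper schemes the formula uses the *left* adjoint of pullback on loop stacks. The method gives the common framework for character formulas asked for by Carmeli, Cnossen, Ramzi and Yanovski.

## 1. Introduction

Throughout, "$n$-category" means $(\infty,n)$-category. Fix a presentably symmetric monoidal category $\mathcal V$, and put $\mathrm{Pr}_{\mathcal V}=\mathrm{Mod}_{\mathcal V}(\mathrm{Pr}^L)$.

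For a commutative algebra $C$ in $\mathrm{Pr}_{\mathcal V}$, let $LC=S^1\otimes C$, and let $p\colon C\to LC$ be induced by the base point. Let $\mathrm{Mod}_C^{\rm dual}$ be the category of dualizable $C$-modules and those morphisms that have a colimit-preserving $C$-linear right adjoint. The extension of a module $M$ along $p$ has a monodromy automorphism $m_M$. Its trace is the categorified Chern character [TV, HSS]
$$\mathrm{Ch}\colon \mathrm{Mod}_C^{\rm dual}\to (LC)^{S^1}.$$
For an endomorphism $T$ of $M$ we also write $\mathrm{Ch}(M,T)=\mathrm{Tr}(m_M\circ T)\in LC$.

### Previous results

A morphism $f\colon D\to C$ is *rigid* if $f$ and $C\otimes_DC\to C$ have colimit-preserving right adjoints, linear over $D$ and $C\otimes_DC$ respectively. Let $f_*$ denote restriction of scalars. The main theorem of [HSSS] (Theorem 4.3, where $\mathcal V=\mathrm{Mod}_k$) states that for rigid $f$,
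$$\mathrm{Ch}\circ f_*\simeq (Lf)^R\circ \mathrm{Ch}\colon\ \mathrm{Mod}_C^{\rm dual}\to (LD)^{S^1}.$$
It describes sheaves of categories on a stack only when the stack is 1-affine in the sense of [Ga].

The strongest related results that I know are the following.

* Gaitsgory, Kazhdan, Rozenblyum and Varshavsky [GKRV, Theorem 3.8.5 and §3.10] treat rigid monoidal DG categories, not necessarily symmetric, with endomorphisms.
* In [AGKRRV, Appendix C] the formula is extended to functors between semi-rigid symmetric monoidal DG categories (called locally rigid in [Ra]), with the dual of $Lf$ in place of $(Lf)^R$. This formula and the previous one concern individual modules, without the circle action.
* Carmeli, Cnossen, Ramzi and Yanovski [CCRY, Theorem B] prove an induced character formula for local systems on spaces. They note in their §1.3 that [HSSS, Corollary 5.3] does not seem to apply to it, and ask for a framework containing both.

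### New results

**Theorem A.** *Let $f\colon D\to C$ be a morphism in $\mathrm{CAlg}(\mathrm{Pr}_{\mathcal V})$. Then $f_*$ preserves dualizable modules if and only if $C$ is dualizable over $D$. In that case there is a canonical $S^1$-equivariant, $LD$-linear, colimit-preserving functor $\int_f\colon LC\to LD$ and an equivalence of functors*
$$\mathrm{Ch}\circ f_*\simeq \textstyle\int_f\circ\,\mathrm{Ch}\colon\ \mathrm{Mod}_C^{\rm dual}\to (LD)^{S^1}.$$
*Moreover:*

1. *If $f$ is rigid, then $\int_f\simeq (Lf)^R$ equivariantly.*
2. *The functors $\int_f$ are compatible with composition and base change.*
3. *For every endomorphism $T$ of a dualizable module $M$, we have $\int_f\mathrm{Ch}(M,T)\simeq\mathrm{Ch}(f_*M,f_*T)$. In particular, if $D=\mathcal V$, then $\int_fp(c)\simeq\mathrm{Tr}(c\otimes-\colon C\to C)$.*

The hypothesis is optimal, since otherwise $\mathrm{Ch}\circ f_*$ is undefined. For $D=\mathrm{Mod}_k$ it holds for every compactly generated $C$, whereas local rigidity forces all compact objects to be dualizable. Example 7.1 shows that $\int_f$ cannot be replaced by an adjoint of $Lf$, even after twisting by an object of $LC$.

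Next let $k$ be a connective $\mathbb E_\infty$-ring. For a prestack $X$ over $k$, let $LX$ be its loop stack and let
$$\mathrm{ShvCat}(X)=\lim_{S\to X}\mathrm{Mod}_{\mathrm{QCoh}(S)}(\mathrm{Pr}^L),$$
where $S$ ranges over affine schemes. For $f\colon X\to Y$, let $f_*$ be the right adjoint of pullback on $\mathrm{ShvCat}$. Write $f_S\colon X_S\to S$ for the base change of $f$ to an affine $S\to Y$.

**Theorem B.** *Suppose that each $f_{S*}\colon\mathrm{ShvCat}(X_S)\to\mathrm{ShvCat}(S)$ preserves small colimits and satisfies the projection formula. Then $f_*$ preserves dualizable objects. There is a canonical $S^1$-equivariant, $\mathrm{QCoh}(LY)$-linear, colimit-preserving functor $\int_f\colon\mathrm{QCoh}(LX)\to\mathrm{QCoh}(LY)$ with*
$$\mathrm{Ch}\circ f_*\simeq \textstyle\int_f\circ\,\mathrm{Ch}\colon\ \mathrm{ShvCat}(X)^{\rm dual}\to\mathrm{QCoh}(LY)^{S^1}.$$

The hypothesis holds whenever the fibres $X_S$ are 1-affine, since $f_{S*}$ is then a restriction of scalars. Nothing is assumed about $Y$. The next theorem gives an explicit formula for a class of maps whose fibres need not be 1-affine.

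**Theorem C.** *Suppose that each $X_S$ is a small colimit, in prestacks over $S$, of smooth proper $S$-schemes. Then $f_*$ preserves dualizable objects, $(Lf)^*\colon\mathrm{QCoh}(LY)\to\mathrm{QCoh}(LX)$ has a left adjoint $(Lf)_\sharp$, and*
$$\mathrm{Ch}\circ f_*\simeq (Lf)_\sharp\circ\mathrm{Ch}\colon\ \mathrm{ShvCat}(X)^{\rm dual}\to\mathrm{QCoh}(LY)^{S^1}.$$

Here smooth means fiber smooth, as in [HSSS]. The shape of the diagram and its transition maps are arbitrary. Examples over a field include $\mathbb P^\infty$, the classifying prestack of an abelian variety, the Ran space of a smooth projective variety, and the quotient of such a variety by any discrete group.

### Method

Section 3 proves a Riemann–Roch theorem, in two dual forms, for an arbitrary presheaf of symmetric monoidal 2-categories. For sheaves of *2-categories* its hypothesis holds for every morphism (Propositions 5.1 and 6.2). Section 4 then descends one categorical level, keeping the circle action and the non-invertible morphisms.

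Several ideas are borrowed. Obtaining transfers from functoriality of traces goes back to [BZN], and is used in [GKRV, CCRY]. The descent is modelled on [HSSS, §5.2]. The principle that ambidexterity becomes automatic after categorification comes from [HL] and from Stefanich's work [St1, St2].

## 2. Traces

We call a morphism in a 2-category a *left adjoint* if it has a right adjoint. A morphism in a limit of 2-categories is a left adjoint exactly when all its components are.

For a symmetric monoidal 2-category $\mathcal C$, put $\Omega\mathcal C=\mathrm{End}(1)$. Let $\mathcal C^{\rm dual}$ be the category of dualizable objects and left adjoints. If $\mathcal C$ is a 1-category, both are spaces. We use the following facts from [HSS, §2]; see also [CCRY, §2].

**(T1)** The trace is a functor on pairs $(P,a)$, where $a$ is an endomorphism of a dualizable object $P$. A morphism $(P,a)\to(Q,b)$ is a left adjoint $\phi$ together with $\alpha\colon\phi a\Rightarrow b\phi$. Its trace $\mathrm{Tr}(\phi,\alpha)$ is
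$$\mathrm{Tr}(a)\to\mathrm{Tr}(\phi^R\phi a)\simeq\mathrm{Tr}(\phi a\phi^R)\xrightarrow{\alpha}\mathrm{Tr}(b\phi\phi^R)\to\mathrm{Tr}(b).$$
If $P=Q=1$ and $a=b=\mathrm{id}$, this is the ordinary trace of $\alpha$ in $\Omega\mathcal C$.

**(T2)** The restriction $\mathrm{Tr}\colon\mathrm{Fun}(S^1,\mathcal C^{\rm dual})\to\Omega\mathcal C$ to automorphisms is a rotation-invariant symmetric monoidal functor, naturally in $\mathcal C$.

**(T3)** For a 2-category $\mathcal C$, let $\mathcal C_{[n]}$ be the 1-category of functors $[n]\to\mathcal C$ and lax transformations. A morphism $F\to G$ has components $v_i\colon F_i\to G_i$ and 2-cells $G_{ij}v_i\Rightarrow v_jF_{ij}$. This construction preserves limits in $\mathcal C$ and satisfies the Segal condition in $[n]$. For constant functors,
$$\mathrm{Map}_{\mathcal C_{[n]}}(P,Q)=\mathrm{Map}([n],\mathrm{Hom}_{\mathcal C}(P,Q)).\tag{1}$$
If $\mathcal C$ is symmetric monoidal, then $(\mathcal C_{[n]})^{\rm dual}=\mathrm{Map}([n],\mathcal C^{\rm dual})$. On $n$-simplices, the invariant functor (T2) is by construction the invariant trace of the 1-category $\mathcal C_{[n]}$.

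**(T4)** Let $\mathcal U$ be the free symmetric monoidal 1-category on a dualizable object with an automorphism. The component of $\Omega\mathcal U$ containing the trace of that automorphism is contractible [TV]. Indeed, by the one-dimensional cobordism hypothesis it is the space of oriented circles with a degree one map to $S^1$.

Let $\mathcal X$ be a category with finite limits and $\mathcal S$ a presheaf of symmetric monoidal 2-categories on $\mathcal X$. Put $LX=X^{S^1}$. The tautological map $S^1\to\mathrm{Map}(LX,X)$ gives
$$\mathcal S(X)^{\rm dual}\to\mathrm{Fun}(S^1,\mathcal S(LX)^{\rm dual})\xrightarrow{\mathrm{Tr}}\Omega\mathcal S(LX).$$
By (T2) this lifts to $\mathrm{Ch}\colon\mathcal S(X)^{\rm dual}\to\Omega\mathcal S(LX)^{S^1}$, naturally in $X$ and $\mathcal S$. The Chern characters of the introduction are special cases.

We also need the opposite orientation. Let $\overline{\mathrm{Tr}}$ be $\mathrm{Tr}$ precomposed with inversion of $S^1$. It is again rotation-invariant, because inversion takes rotations to rotations. Using it in place of $\mathrm{Tr}$ defines $\overline{\mathrm{Ch}}$, the trace of the inverse monodromy. The same inversion occurs in [CCRY, Theorem A].

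**Lemma 2.1.** *On endomorphisms of the unit, $\overline{\mathrm{Ch}}$ for $\mathcal S$ induces $\mathrm{Ch}$ for the presheaf of 1-categories $\Omega\mathcal S$, as a map*
$$(\Omega\mathcal S(X))^{\rm dual}\to\Omega^2\mathcal S(LX)^{S^1}.$$
*The identification is natural in $X$ and $\mathcal S$.*

*Proof.* Let $\mathcal C$ be a symmetric monoidal 2-category and $\mathcal E=\Omega\mathcal C$. On endomorphisms of the unit, $\overline{\mathrm{Tr}}$ gives an invariant map $t\colon\mathrm{Map}(S^1,\mathcal E^{\rm dual})\to\Omega\mathcal E$. It suffices to identify $t$ naturally with the invariant trace of $\mathcal E$.

By naturality we may replace $\mathcal C$ by its full subcategory on the unit, which is the delooping of $\mathcal E$. Thus $t$ is natural in the symmetric monoidal 1-category $\mathcal E$. By the Yoneda lemma it is a point of $(\Omega\mathcal U)^{hS^1}$.

Consider $V\in\mathcal E^{\rm dual}$ with an automorphism $v$, viewed as an endomorphism of the constant functor $1\colon S^1\to\mathcal C^{\rm dual}$. Along a path $s\to s'$, its naturality cell in the direction used in (T1) goes from $V_{s'}$ to $V_s$. It is the inverse of transport. Along the inverse generator of $\pi_1S^1$ it is therefore $v$, and (T1) gives $t(V,v)\simeq\mathrm{Tr}(v)$.

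Hence $t$ and the invariant trace are homotopy fixed points of the same component of $\Omega\mathcal U$. This component is contractible by (T4). ∎

## 3. Riemann–Roch for a presheaf of 2-categories

Keep $\mathcal X$ and $\mathcal S$ as above.

**Definition 3.1.** A morphism $g\colon T'\to T$ is *right integrable* if:

* for every base change $g'$ of $g$, the functor $g'^*$ has a right adjoint $g'_*$, and these adjoints satisfy base change and the projection formula;
* the unit $u_g\colon1\to g_*1$ is a left adjoint in $\mathcal S(T)$.

It is *left integrable* if the first condition holds for left adjoints $g'_!$, and the counit $e_g\colon g_!1\to1$ is a left adjoint in $\mathcal S(T)$.

A morphism is *rigid* if it and its diagonal are right integrable. It is *corigid* if it and its diagonal are left integrable.

All four classes are stable under base change. For $\mathcal X=\mathrm{CAlg}(\mathrm{Pr}_{\mathcal V})^{\rm op}$ and $\mathcal S(C)=\mathrm{Mod}_C$, rigidity is the notion in the introduction.

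Let $a\colon P\to Q$ be a morphism of $\mathcal S(T)$, and let $c\colon g^*P\to g^*Q$. Call a 2-cell $\lambda\colon g^*a\Rightarrow c$ a *$g$-limit* if the induced map $\mathrm{Map}(a',a)\to\mathrm{Map}(g^*a',c)$ is an equivalence for every $a'\colon P\to Q$.

**Lemma 3.2.**

1. *Let $\mu\colon h^*c\Rightarrow d$ be an $h$-limit. Then $\lambda$ is a $g$-limit if and only if $\mu\circ h^*\lambda$ is a $gh$-limit.*
2. *Let $g$ be right integrable. Then every $c$ has a $g$-limit. These limits are preserved by composition on either side with morphisms of $\mathcal S(T)$, by tensoring with objects of $\mathcal S(T)$, and by base change.*
3. *If $g$ is right integrable, $P=Q$ is dualizable and $\lambda$ is a $g$-limit, then $g^*\mathrm{Tr}(a)\to\mathrm{Tr}(c)$ is a $g$-limit.*

*Proof.* Part (1) is two-out-of-three for equivalences.

For (2), the projection formula gives an equivalence
$$\mathrm{Hom}(g^*P,g^*Q)\simeq\mathrm{Hom}(P,Q\otimes g_*1),\qquad c\mapsto\tilde c.$$
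Under it, $g^*$ becomes composition with $Q\otimes u_g$. This has a right adjoint, namely composition with $Q\otimes u_g^R$. So limits exist, and $\lambda$ is a limit exactly when its transpose $a\Rightarrow(Q\otimes u_g^R)\tilde c$ is invertible. Forming this transpose commutes with each of the listed operations.

Part (3) follows from (2), because $\mathrm{Tr}(a)=\mathrm{ev}\circ(a\otimes P^\vee)\circ\mathrm{coev}$. ∎

The next lemma is a parametrized form of the equations that make a finite product a biproduct. Let $\pi_1,\pi_2\colon X\times_YX\to X$ be the projections and $\Delta$ the diagonal. A subscript $j$ denotes pullback along $\pi_j$.

**Lemma 3.3.** *Let $f\colon X\to Y$ be rigid, $M\in\mathcal S(X)$ and $A=f_*M$. Let $\epsilon\colon f^*A\to M$ be the counit.*

1. *The morphism $\epsilon$ has a right adjoint $\rho$. The counit $\gamma\colon\Delta^*(\epsilon_2\rho_1)=\epsilon\rho\Rightarrow\mathrm{id}_M$ is a $\Delta$-limit.*
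2. *The unit $\eta\colon f^*\mathrm{id}_A\Rightarrow\rho\epsilon$ is an $f$-limit.*
3. *The adjunction $f^*\dashv f_*$ restricts to an adjunction between $\mathcal S(Y)^{\rm dual}$ and $\mathcal S(X)^{\rm dual}$.*

*Proof.* (1) By base change, $f^*A\simeq\pi_{1*}M_2$. So for every $N\in\mathcal S(X)$ we have an equivalence
$$\mathrm{Hom}(N,f^*A)\simeq\mathrm{Hom}(N_1,M_2),\qquad h\mapsto\epsilon_2h_1.\tag{2}$$
Define $\rho\colon M\to f^*A$ and $\gamma$ by requiring $\gamma\colon\Delta^*(\epsilon_2\rho_1)\Rightarrow\mathrm{id}_M$ to be a $\Delta$-limit. For $h\colon N\to f^*A$ and $b\colon N\to M$, the map induced by $\gamma$ factors as
$$\mathrm{Map}(h,\rho b)\to\mathrm{Map}(\epsilon_2h_1,\epsilon_2\rho_1b_1)\to\mathrm{Map}(\epsilon h,b).$$
The first arrow is an equivalence by equation (2), and the second by Lemma 3.2(2). Hence $\gamma$ is the counit of an adjunction $\epsilon\dashv\rho$.

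(2) Choose an $f$-limit $\lambda\colon f^*a\Rightarrow\rho\epsilon$, and write $\eta=\lambda\circ f^*v$ with $v\colon\mathrm{id}_A\Rightarrow a$. By Lemma 3.2(2),
$$\epsilon_2\lambda_1\colon\pi_2^*(\epsilon\circ f^*a)\Rightarrow\epsilon_2\rho_1\epsilon_1$$
is a $\pi_2$-limit.

The 2-cell $\epsilon_2\eta_1\colon\pi_2^*\epsilon\Rightarrow\epsilon_2\rho_1\epsilon_1$ is also a $\pi_2$-limit. Indeed, $\gamma\epsilon\colon\Delta^*(\epsilon_2\rho_1\epsilon_1)\Rightarrow\epsilon$ is a $\Delta$-limit. The composite $\gamma\epsilon\circ\epsilon\eta$ is the identity, which is a limit for $\pi_2\Delta=\mathrm{id}$. So Lemma 3.2(1) applies.

Thus $\epsilon\circ f^*v$ is the comparison map between two limits, and is invertible. The functor $a\mapsto\epsilon\circ f^*a$ is an equivalence $\mathrm{Hom}(A,A)\simeq\mathrm{Hom}(f^*A,M)$. Hence $v$ is invertible.

(3) We apply [HSSS, Proposition 2.12]. It gives this conclusion for any adjunction of symmetric monoidal 2-categories such that the left adjoint is symmetric monoidal, the projection formula holds, and the unit and counit have right adjoints as natural transformations.

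Our unit is $-\otimes u_f$, which has right adjoint $-\otimes u_f^R$. The components of the counit have right adjoints by (1). By [Hau, Theorem 4.6], it remains to show that for $h\colon M\to N$ the mate
$$\beta\colon f^*f_*(h)\circ\rho^M\Rightarrow\rho^N\circ h$$
is invertible. It satisfies $\gamma^Nh\circ\epsilon^N\beta=h\gamma^M$. Its image under equation (2) is therefore the comparison map between $h_2\epsilon_2^M\rho_1^M$ and $\epsilon_2^N\rho_1^Nh_1$. Both are $\Delta$-limits of $h$, so $\beta$ is invertible. ∎

**Theorem 3.4.** *Let $f\colon X\to Y$ be a morphism in $\mathcal X$.*

* **(R)** *If $f$ is rigid, then $(Lf)^*\colon\Omega\mathcal S(LY)\to\Omega\mathcal S(LX)$ has a right adjoint $(Lf)_*$. The mate $\mathrm{Ch}\circ f_*\to(Lf)_*\circ\mathrm{Ch}$ is an equivalence.*
* **(L)** *If $f$ is corigid, then $f_!\dashv f^*$ restricts to the subcategories $\mathcal S(-)^{\rm dual}$, and $(Lf)^*$ has a left adjoint $(Lf)_\sharp$. The mate $(Lf)_\sharp\circ\mathrm{Ch}\to\mathrm{Ch}\circ f_!$ is an equivalence.*

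*These are equivalences of functors $\mathcal S(X)^{\rm dual}\to\Omega\mathcal S(LY)^{S^1}$. The same statements hold for $\overline{\mathrm{Ch}}$.*

*Proof.* An adjoint of an equivariant functor is equivariant. So the mates are defined on homotopy fixed points, and their invertibility can be tested after forgetting the action. With the action forgotten, $\overline{\mathrm{Ch}}$ is the pullback of $\mathrm{Ch}$ along loop reversal. The statements for $\mathrm{Ch}$ and $\overline{\mathrm{Ch}}$ are therefore equivalent.

(R) Let $y\colon LY\to Y$ be evaluation at the base point. Put $Z=LY\times_YX$, with projections $g\colon Z\to LY$ and $x\colon Z\to X$. The identification $yg\simeq fx$ makes $x$ a map over $Y$. Precomposing this identification with the tautological loop at $y$ gives a second map $x'$ over $Y$, with the same underlying map.

A point of $Z$ is a loop in $Y$ with a lift of its base point. An identification of $x$ with $x'$ over $Y$ is a lift of the whole loop. So we have a cartesian square
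$$\begin{array}{ccc}LX&\longrightarrow&X\\ {\scriptstyle i}\big\downarrow&&\big\downarrow{\scriptstyle\Delta}\\ Z&\xrightarrow{(x,x')}&X\times_YX,\end{array}\qquad\text{and}\qquad Lf=g\circ i.$$
Both $g$ and $i$ are right integrable. By Lemma 3.2(2) with $P=Q=1$, the adjoint $(Lf)_*$ exists.

Let $M$ be dualizable. Then $A=f_*M$ is dualizable by Lemma 3.3(3). We must show that
$$\mathrm{Ch}(\epsilon)\colon(Lf)^*\mathrm{Tr}(m_A)\to\mathrm{Tr}(m_M)$$
is an $Lf$-limit.

Put $\phi=x^*\epsilon\colon g^*y^*A\to x^*M$ and $a=g^*m_A$. By the definition of $x'$, we have $x'^*\epsilon=\phi a$. Over $LX$, the identification $xi\simeq x'i$ is the tautological loop in $X$. Transport along it gives
$$\alpha\colon i^*(\phi a)\simeq m_M\circ i^*\phi.$$
This is the naturality cell of the monodromy at $\epsilon$, so $\mathrm{Ch}(\epsilon)=\mathrm{Tr}(i^*\phi,\alpha)$.

Pull back Lemma 3.3(2) along $y$ and precompose with $m_A$. This shows that $g^*m_A\Rightarrow\phi^R\phi a$ is a $g$-limit. By Lemma 3.2(3), so is
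$$g^*\mathrm{Tr}(m_A)\to\mathrm{Tr}(\phi^R\phi a)\simeq\mathrm{Tr}(\phi a\phi^R).\tag{3}$$

Next pull back Lemma 3.3(1) along $(x,x')$. The morphism $\epsilon_2\rho_1$ becomes $\phi a\phi^R$. The identity of $M$ on the diagonal becomes transport from $xi$ to $x'i$, which is $m_M$. Hence
$$i^*(\phi a\phi^R)\xrightarrow{\alpha}m_M\circ i^*(\phi\phi^R)\Rightarrow m_M$$
is an $i$-limit. So is its trace
$$i^*\mathrm{Tr}(\phi a\phi^R)\to\mathrm{Tr}(m_M).\tag{4}$$
By Lemma 3.2(1), the composite of $i^*(3)$ and (4) is a $gi$-limit. By (T1), this composite is $\mathrm{Ch}(\epsilon)$.

(L) Reverse all 1-morphisms and all 2-morphisms of $\mathcal S$. Left adjoint morphisms remain left adjoints, and corigid maps become rigid. The categories $\mathcal S(-)^{\rm dual}$ and $\Omega\mathcal S(-)$ are replaced by their opposites. The formula in (T1) is self-dual, by naturality of the cyclicity isomorphism, and the monodromy is replaced by its inverse. So (L) follows from Lemma 3.3 and from (R) for $\overline{\mathrm{Ch}}$. ∎

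We record two consequences of the dual of Lemma 3.3 and its proof. If $f$ is corigid, the unit $M\to f^*f_!M$ is a left adjoint for every $M$. Also, the right adjoints of the unit and counit of $f_!\dashv f^*$ exhibit $f_!$ as *right* adjoint to $f^*$; compare [HSSS, Remark 2.3].

## 4. Descending one categorical level

Let $\mathcal K$ be a presheaf of symmetric monoidal 3-categories on $\mathcal X$. Put $\mathcal S=\Omega\mathcal K$ and $\mathcal O=\Omega\mathcal S$. Definition 3.1 applies to $\mathcal K$, with $g'_*$ and $g'_!$ now adjoints of 3-categories. We consider two situations.

* **(R)** The map $f\colon X\to Y$ is rigid for $\mathcal K$, $A=f_*1$, and $\tau\colon A\to1$ is a left adjoint in $\mathcal K(Y)$. Then $\mathcal S(X)\simeq\mathrm{Hom}(1,A)$.
* **(L)** The map $f$ is corigid for $\mathcal K$, $A=f_!1$, and $\tau\colon1\to A$ is a left adjoint in $\mathcal K(Y)$. Then $\mathcal S(X)\simeq\mathrm{Hom}(A,1)$.

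In both cases, composition with $\tau$ gives a functor $F_\tau\colon\mathcal S(X)\to\mathcal S(Y)$. Using the underlying 2-categories of $\mathcal K$, put $E=\overline{\mathrm{Ch}}(A)\in\mathcal S(LY)^{S^1}$.

**Theorem 4.1.** *There is an equivariant equivalence $\mathcal O(LX)\simeq\mathrm{Hom}(1,E)$ in case (R), and $\mathcal O(LX)\simeq\mathrm{Hom}(E,1)$ in case (L). Let $\int_\tau\colon\mathcal O(LX)\to\mathcal O(LY)$ be composition with $\overline{\mathrm{Ch}}(\tau)$. Then $F_\tau$ preserves dualizable objects, and*
$$\mathrm{Ch}\circ F_\tau\simeq\textstyle\int_\tau\circ\,\mathrm{Ch}\colon\ \mathcal S(X)^{\rm dual}\to\mathcal O(LY)^{S^1}.$$
*Moreover, $\mathrm{Ch}(F_\tau M,F_\tau T)\simeq\int_\tau\mathrm{Ch}(M,T)$ for every endomorphism $T$ of a dualizable object $M$.*

*Proof.* We treat case (R). Apply the product-preserving functor $(-)_{[n]}$ to the Hom 2-categories of $\mathcal K$. This gives presheaves $\mathcal K^{(n)}$ of symmetric monoidal 2-categories, simplicial in $[n]$, with
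$$\Omega\mathcal K^{(n)}=\mathcal S_{[n]}.$$
A 1-morphism of $\mathcal K^{(n)}$ is a chain of $n$ composable 2-morphisms of $\mathcal K$. In particular $\mathcal K^{(0)}$ is the underlying presheaf of 2-categories. We regard $A$, $\tau$ and $\epsilon\colon f^*A\to1$ as data in $\mathcal K^{(n)}$ through the degeneracy $\mathcal K^{(0)}\to\mathcal K^{(n)}$.

Change of enrichment preserves the adjunctions and equivalences in Definition 3.1, and the degeneracy preserves left adjoints. So $f$ is rigid for every $\mathcal K^{(n)}$.

Functoriality and naturality of $\overline{\mathrm{Ch}}$ for $\mathcal K^{(n)}$ give a commutative diagram of simplicial spaces
$$\begin{array}{ccccc}
\mathrm{Map}_{\mathcal K^{(n)}(X)^{\rm dual}}(1,1)&\leftarrow&\mathrm{Map}_{\mathcal K^{(n)}(Y)^{\rm dual}}(1,A)&\to&\mathrm{Map}_{\mathcal K^{(n)}(Y)^{\rm dual}}(1,1)\\
\big\downarrow&&\big\downarrow&&\big\downarrow\\
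\mathrm{Map}_{\mathcal S_{[n]}(LX)}(1,1)^{S^1}&\leftarrow&\mathrm{Map}_{\mathcal S_{[n]}(LY)}(1,E)^{S^1}&\to&\mathrm{Map}_{\mathcal S_{[n]}(LY)}(1,1)^{S^1}.
\end{array}$$
The leftward arrows are pullback followed by composition with $\epsilon$ or $\overline{\mathrm{Ch}}(\epsilon)$. The rightward arrows are composition with $\tau$ or $\overline{\mathrm{Ch}}(\tau)$.

The upper leftward arrow is an equivalence by Lemma 3.3(3) for $\mathcal K^{(n)}$. The lower one is an equivalence, already before taking fixed points, by Theorem 3.4 for $\mathcal K^{(n)}$.

By equation (1), the lower row is the nerve of the fixed points of
$$\mathcal O(LX)\xleftarrow{\ \sim\ }\mathrm{Hom}(1,E)\to\mathcal O(LY).$$
This proves the first assertion and identifies the lower row with $\int_\tau$.

By (T3), the upper corners are the nerves of $\mathcal S(X)^{\rm dual}$ and $\mathcal S(Y)^{\rm dual}$. The upper row consists of unions of components of the nerves of
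$$\mathcal S(X)\xleftarrow{\ \sim\ }\mathrm{Hom}(1,A)\to\mathcal S(Y).$$
So $F_\tau$ restricts to $\mathcal S(X)^{\rm dual}\to\mathcal S(Y)^{\rm dual}$, and the upper row is this restriction.

By Lemma 2.1, the outer vertical arrows are the Chern characters of $\mathcal S_{[n]}$, naturally in $[n]$. By (T3), they are the nerves of the Chern characters of $\mathcal S$. The nerve is fully faithful, so the diagram gives the asserted equivalence of functors.

For the last assertion we work in $\mathcal K^{(0)}$. Let $\phi\colon P\to Q$ be a left adjoint between dualizable objects, and let $T\colon\phi\Rightarrow\phi$. On the loop space there is a naturality cell $\alpha\colon\phi m_P^{-1}\Rightarrow m_Q^{-1}\phi$. Put
$$\overline{\mathrm{Ch}}(\phi;T)=\mathrm{Tr}(\phi,\ \alpha\circ Tm_P^{-1}).$$
This commutes with pullback. By (T1), we have $\overline{\mathrm{Ch}}(\psi\phi;\psi T)\simeq\overline{\mathrm{Ch}}(\psi)\circ\overline{\mathrm{Ch}}(\phi;T)$. For $P=Q=1$ it equals $\mathrm{Ch}(\phi,T)$, since $\alpha$ is then the monodromy of $\phi$, as in the proof of Lemma 2.1.

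Now let $(\tilde M,\tilde T)$ in $\mathrm{Hom}(1,A)$ correspond to $(M,T)$. Pulling back and taking $\psi=\epsilon$ shows that $\overline{\mathrm{Ch}}(\tilde M;\tilde T)\in\mathrm{Hom}(1,E)$ corresponds to $\mathrm{Ch}(M,T)$. Taking $\psi=\tau$ gives the formula.

In case (L), replace $(1,A)$ and $(1,E)$ by $(A,1)$ and $(E,1)$ in the middle column. Precompose with the unit $1\to f^*A$ and with $\tau$, and use Theorem 3.4(L). The rest is unchanged. ∎

**Proposition 4.2.** *In case (R), suppose that $\tau$ is right adjoint to $u=u_f$, and that the unit and counit of $u\dashv\tau$ are themselves left adjoints. Then $\int_\tau$ is equivariantly right adjoint to $(Lf)^*$.*

*Proof.* We first prove a claim. Let $\phi,\psi\colon P\to Q$ be left adjoints in $\mathcal K(Y)$, and let $\xi\colon\phi\Rightarrow\psi$ have a right adjoint $\zeta$. Then $\xi$ is a left adjoint 1-morphism of $\mathcal K^{(1)}(Y)$.

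Let $\xi'\colon\phi^R\Rightarrow\psi^R$ be the mate of $\zeta$, and write $*$ for composition in $\mathcal K^{(1)}(Y)$. Take $a\colon a_0\Rightarrow a_1$ in $\mathrm{Hom}(W,P)$ and $b\colon b_0\Rightarrow b_1$ in $\mathrm{Hom}(W,Q)$. A morphism $\xi*a\to b$ consists of $v_0\colon\phi a_0\Rightarrow b_0$, $v_1\colon\psi a_1\Rightarrow b_1$ and a 3-cell
$$b\circ v_0\to v_1\circ\psi a\circ\xi a_0.$$
By $\xi\dashv\zeta$, this 3-cell is the same as a 3-cell $b\circ v_0\circ\zeta a_0\to v_1\circ\psi a$. By $\psi\dashv\psi^R$, that is the same as a 3-cell
$$\psi^Rb\circ\xi'b_0\circ v_0^\flat\to v_1^\flat\circ a,$$
where $\flat$ denotes transposition. These are exactly the data of a morphism $a\to\xi'*b$. The transpositions are given by pasting with fixed units and counits. So they are natural in $a$ and $b$ and commute with precomposition in $W$. Hence $\xi\dashv\xi'$, which proves the claim.

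By the Segal condition, a chain of $n$ such 2-morphisms, with $P$ and $Q$ dualizable, is a morphism of $\mathcal K^{(n)}(Y)^{\rm dual}$. By equation (1), $\overline{\mathrm{Ch}}$ sends it to a chain of 2-morphisms in $\mathcal S(LY)^{S^1}$. This assignment respects horizontal composition, by functoriality. It respects vertical composition and identities, by naturality in $[n]$.

It therefore preserves the triangle identities, and $\overline{\mathrm{Ch}}(u)\dashv\overline{\mathrm{Ch}}(\tau)$ in $\mathcal S(LY)^{S^1}$. Finally, $\epsilon\circ f^*u\simeq\mathrm{id}$. So composition with $\overline{\mathrm{Ch}}(u)$ corresponds to $(Lf)^*$ under $\mathrm{Hom}(1,E)\simeq\mathcal O(LX)$. ∎

## 5. Proof of Theorem A

Let $\mathbb K$ be the category of $\mathrm{Pr}^L$-modules in the category of large categories with small colimits. It is presentably symmetric monoidal in a larger universe. We use two constructions of Stefanich [St1, §§1.1, 1.4].

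* There is a lax symmetric monoidal functor from $\mathbb K$ to 2-categories. It keeps the underlying category, and takes as Hom categories the Hom objects for the $\mathrm{Pr}^L$-action.
* There is a lax symmetric monoidal functor from presentable $\mathbb K$-modules to $\mathbb K$-enriched categories.

Together they make $\mathrm{Mod}_R(\mathbb K)$ a symmetric monoidal 3-category, functorially in $R\in\mathrm{CAlg}(\mathbb K)$, with $\Omega\mathrm{Mod}_R(\mathbb K)=R$. Its 1-morphisms are the $R$-linear functors that preserve small colimits. Such a functor is a left adjoint in $\mathrm{Mod}_R(\mathbb K)$ exactly when it has a right adjoint that preserves small colimits and satisfies the projection formula. Adjunctions between $\mathbb K$-modules that are $\mathbb K$-linear give adjunctions of 3-categories.

Take $\mathcal X=\mathrm{CAlg}(\mathrm{Pr}_{\mathcal V})^{\rm op}$ and
$$\mathcal K(C)=\mathrm{Mod}_{\mathrm{Mod}_C}(\mathbb K),\qquad\text{so that}\qquad\mathcal S(C)=\mathrm{Mod}_C,\quad\mathcal O(C)=C.$$

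**Proposition 5.1.** *Every $f\colon D\to C$ is rigid for $\mathcal K$.*

*Proof.* It suffices to show that every morphism is right integrable. Pullback on $\mathcal K$ is extension of scalars along $\mathrm{Mod}_D\to\mathrm{Mod}_C$. Its right adjoint is restriction, which satisfies the projection formula. It satisfies base change because $C\mapsto\mathrm{Mod}_C$ preserves pushouts of commutative algebras [HA, §§4.8.4–4.8.5].

The unit $u_f$ is the functor $C\otimes_D-\colon\mathrm{Mod}_D\to\mathrm{Mod}_C$. Its right adjoint $\tau_f$ is restriction of scalars, which preserves colimits and is $\mathrm{Mod}_D$-linear. ∎

*Proof of Theorem A.* If $f_*$ preserves dualizable modules, then $C$ is dualizable over $D$. Conversely, suppose that $C$ has a $D$-linear dual $C^\vee$. The right adjoint of $\tau_f$ is
$$N\mapsto\mathrm{Fun}^L_D(C,N)\simeq C^\vee\otimes_DN.$$
This preserves colimits and is $\mathrm{Mod}_D$-linear. So $\tau_f$ is a left adjoint in $\mathcal K(D)$, and Theorem 4.1(R) applies with $F_{\tau_f}=f_*$.

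By Theorem 3.4, $E$ is $LC$ regarded as an equivariant $LD$-module. Thus
$$\textstyle\int_f:=\overline{\mathrm{Ch}}(\tau_f)\colon LC\to LD$$
is a morphism of $(\mathrm{Mod}_{LD})^{S^1}$. That is, it is equivariant, $LD$-linear and colimit-preserving. Theorem 4.1 gives the main equivalence and the first formula in (3). For the second formula, take $M=C$ and $T=c\otimes-$, so that $\mathrm{Ch}(M,T)=p(c)$.

For (1), the unit of $u_f\dashv\tau_f$ is the morphism $D\to C$ in $\mathrm{End}_{\mathcal K(D)}(\mathrm{Mod}_D)=\mathrm{Mod}_D$. By [HA, Theorem 4.8.4.1], $\mathrm{End}_{\mathcal K(D)}(\mathrm{Mod}_C)=\mathrm{Mod}_{C\otimes_DC}$, and the counit is $C\otimes_DC\to C$. Rigidity of $f$ says exactly that these two morphisms are left adjoints. Apply Proposition 4.2.

For (2), the objects and morphisms used to define $\int_f$ all commute with base change. For composition, let $X\xrightarrow{f}Y\xrightarrow{g}Z$ be morphisms of $\mathcal X$ satisfying the hypothesis. From $u_{gf}=g_*(u_f)\circ u_g$ we get $\tau_{gf}=\tau_g\circ g_*(\tau_f)$. Theorem 3.4 for $g$ identifies $\overline{\mathrm{Ch}}(g_*\tau_f)$ with $(Lg)_*\overline{\mathrm{Ch}}(\tau_f)$. The equivalences of that theorem are mates, so they are compatible with composition. Hence $\int_{gf}\simeq\int_g\circ\int_f$. ∎

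## 6. Proofs of Theorems B and C

Let $\mathcal A$ be a small category with finite limits, and let $\mathcal W$ be $\mathrm{Pr}_{\mathcal V}$ or $\mathbb K$. Let $R\colon\mathcal A^{\rm op}\to\mathrm{CAlg}(\mathcal W)$ preserve pushouts, and assume that $R(S')$ is dualizable over $R(S)$ for every $S'\to S$. For a presheaf $X$ on $\mathcal A$, put
$$\mathcal F(X)=\lim_{S\to X}\mathrm{Mod}_{R(S)}(\mathcal W).$$
Hom objects in this limit are the limits of the Hom objects, and $\mathcal F$ takes colimits of presheaves to limits.

**Lemma 6.1.**

1. *For every morphism $f$ of presheaves, $f^*$ has a left adjoint $f_!$ satisfying base change and the projection formula. For $g\colon S'\to S$ in $\mathcal A$, the morphism $e_g$ is dual to $R(S)\to R(S')$.*
2. *Left integrability is stable under composition, and can be tested after base change to representables.*
3. *If $X=\operatorname{colim}X_i$ over $Y$ and each $f_i\colon X_i\to Y$ is left integrable, then so is $f\colon X\to Y$.*

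*Proof.* (1) For $g$ in $\mathcal A$, dualizability identifies $g^*$ with $\underline{\mathrm{Hom}}_{R(S)}(R(S')^\vee,-)$. Its left adjoint is $R(S')^\vee\otimes_{R(S')}-$, which has the stated properties.

If $Y$ is representable, write $X$ as a colimit of representables $X_i$. Then
$$f_!M=\operatorname{colim}_i f_{i!}(M|_{X_i}).\tag{5}$$
This formula commutes with tensoring by objects of $\mathcal F(Y)$ and with base change to representables.

For general $Y$, the functor $f^*$ is the limit of the functors $f_S^*$. Their left adjoints commute with the transition functors, so they assemble to a left adjoint $f_!$. Base change and the projection formula can be checked on representables. The projection formula makes the adjunction linear, hence enriched. Formula (5) now holds for any presentation of $X$ as a colimit, by adjunction.

(2) By (1), $f$ is left integrable exactly when $e_f$ is a left adjoint. This can be tested componentwise in $\mathcal F(Y)$. For composition, use $e_{gh}=e_g\circ g_!(e_h)$.

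(3) We may assume that $Y$ is representable. The Hom categories of $\mathcal F(Y)$ have small colimits, and composition preserves them. For $P\in\mathcal F(Y)$, consider
$$-\circ e_f\colon\mathrm{Hom}(1,P)\to\mathrm{Hom}(f_!1,P)=\lim_i\mathrm{Hom}(f_{i!}1,P).$$
Its components have left adjoints $-\circ e_{f_i}^R$. So it has the left adjoint $(h_i)\mapsto\operatorname{colim}_i h_i\circ e_{f_i}^R$. This commutes with postcomposition in $P$. By the 2-categorical Yoneda lemma, $e_f$ has a right adjoint. ∎

Now take $\mathcal V=\mathrm{Mod}_k$. Let $\mathcal A$ be the opposite of the category of $\kappa$-compact connective $\mathbb E_\infty$-algebras over $k$, for a fixed uncountable regular cardinal $\kappa$. Prestacks are presheaves on $\mathcal A$.

Modules over an algebra form a dualizable module category [HA, Remark 4.8.4.8]. So Lemma 6.1 applies in two ways:

* with $R(S)=\mathrm{QCoh}(S)$ in $\mathrm{Pr}_{\mathcal V}$, giving $\mathcal F=\mathcal S:=\mathrm{ShvCat}$;
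* with $R(S)=\mathrm{ShvCat}(S)$ in $\mathbb K$, giving a presheaf $\mathcal K$ of 3-categories.

We have $\Omega\mathcal K=\mathcal S$ and $\Omega\mathcal S=\mathrm{QCoh}$.

**Proposition 6.2.** *Every morphism of prestacks is corigid for $\mathcal K$.*

*Proof.* Let $g\colon S'\to S$ be a map of affine schemes. Then $e_g$ is dual to $g^*\colon\mathcal S(S)\to\mathcal S(S')$. By Lemma 6.1(1) for $\mathcal S$, this functor has a left adjoint in $\mathcal K(S)$. Duality exchanges left and right adjoints, so $e_g$ has a right adjoint. Thus $g$ is left integrable.

Every prestack over $S$ is a colimit of affine schemes. By Lemma 6.1(2) and (3), every morphism of prestacks is left integrable. This includes all diagonals. ∎

In particular, Theorem 3.4(L) holds for dualizable sheaves of 2-categories along every morphism of prestacks.

*Proof of Theorem B.* Put $A=f_!1\in\mathcal K(Y)$. It is dualizable by Proposition 6.2 and Theorem 3.4(L). Over an affine $S\to Y$, its dual is the $\mathcal S(S)$-module
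$$\underline{\mathrm{Hom}}(f_{S!}1,1)=\mathcal S(X_S),$$
and the dual of $e_f$ is $f_S^*\colon\mathcal S(S)\to\mathcal S(X_S)$.

The hypothesis says that $f_S^*$ has a right adjoint in $\mathcal K(S)$. So $e_f$ has a left adjoint over each $S$. It therefore has a left adjoint $\tau\colon1\to A$ in $\mathcal K(Y)$.

Under $\mathrm{Hom}(A,1)\simeq\mathcal S(X)$, precomposition with $e_f$ is $f^*$. Since $\tau\dashv e_f$, its right adjoint is precomposition with $\tau$. Hence $F_\tau=f_*$.

Apply Theorem 4.1(L), and put $\int_f=\int_\tau$. This functor is precomposition with a morphism $1\to E$ of $\mathcal S(LY)^{S^1}$. So it is equivariant, colimit-preserving and linear over $\mathrm{End}(1)=\mathrm{QCoh}(LY)$. ∎

Theorem C rests on the following closure property. It needs an argument because diagonals, like loop stacks, do not commute with colimits.

**Proposition 6.3.** *Let $X=\operatorname{colim}X_i$ over $Y$. If each $f_i\colon X_i\to Y$ is corigid for $\mathrm{ShvCat}$, then so is $f\colon X\to Y$.*

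*Proof.* By Lemma 6.1(3), $f$ is left integrable. We must treat its diagonal.

*Step 1: if $Y$ is affine, the unit $M\to f^*f_!M$ is a left adjoint for every $M\in\mathcal S(X)$.*

A transition map $t\colon X_i\to X_j$ factors as $X_i\to X_i\times_YX_j\to X_j$. The first map is a base change of the diagonal of $f_j$, and the second is a base change of $f_i$. So $t$ is left integrable.

Write $M_i=M|_{X_i}$. The transition maps in the colimit (5) are $f_{j!}(e_t\otimes M_j)$, so they are left adjoints in $\mathrm{Mod}_{\mathrm{QCoh}(Y)}$. A colimit of presentable categories is the limit along the right adjoints. Here those right adjoints preserve colimits and are linear, so the projections from the limit do too. Hence each structure map $f_{i!}M_i\to f_!M$ is a left adjoint in $\mathcal S(Y)$.

The restriction of the unit to $X_i$ is
$$M_i\to f_i^*f_{i!}M_i\to f_i^*f_!M.$$
The first arrow is a left adjoint because $f_i$ is corigid, and we have just shown that the second is one. Since $\mathcal S(X)=\lim\mathcal S(X_i)$, Step 1 follows.

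*Step 2: if $Y$ is affine, every section $s$ of $f$ is left integrable.*

Take $M=s_!1$. Then $f_!M=1$, and the unit $M\to f^*f_!M$ is $e_s\colon s_!1\to1$. Apply Step 1.

*Step 3.* Let $S$ be affine. A map $S\to X\times_YX$ amounts to a map $S\to Y$ and two sections $s,s'$ of $f_S$. The corresponding base change of the diagonal is the base change of $s$ along $s'$. The hypothesis of the proposition is stable under base change, so Step 2 applies to $f_S$. By Lemma 6.1(2), the diagonal is left integrable. ∎

*Proof of Theorem C.* Let $S$ be affine. Let $g\colon T\to S$ be a proper morphism of schemes that is locally almost of finite presentation and of finite Tor-amplitude. We claim that $g$ is left integrable for $\mathrm{ShvCat}$.

The scheme $T$ is 1-affine ([Ga]; [SAG, §10.2] in the spectral setting), so $\mathcal S(T)=\mathrm{Mod}_{\mathrm{QCoh}(T)}$. By [HSSS, Example 2.36], $\mathrm{QCoh}(S)\to\mathrm{QCoh}(T)$ is rigid, and the pushforward $\mathrm{QCoh}(T)\to\mathrm{QCoh}(S)$ has a colimit-preserving linear right adjoint. As in Lemma 6.1(1), $e_g$ is dual to the pullback $\mathrm{QCoh}(S)\to\mathrm{QCoh}(T)$. Under the self-duality of [HSSS, Proposition 2.17], this dual is the pushforward. This proves the claim.

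The claim applies to a smooth proper $S$-scheme and to the affine base changes of its diagonal [HSSS, Example 2.36(3)]. So smooth proper $S$-schemes are corigid. By Proposition 6.3 each $f_S$ is corigid, and by Lemma 6.1(2) so is $f$.

Theorem 3.4(L) now gives $(Lf)_\sharp$ and the equivalence $(Lf)_\sharp\circ\mathrm{Ch}\simeq\mathrm{Ch}\circ f_!$. Finally, $f_!\simeq f_*$ by the remark after that theorem. ∎

## 7. Examples

**Example 7.1 (no Todd class suffices).** Let $k$ be a field and $D=\mathcal V=\mathrm{Mod}_k$. Let $C=\mathrm{Fun}([1],\mathrm{Mod}_k)$ with the pointwise tensor product. It is compactly generated, so Theorem A applies.

The multiplication $C\otimes C\to C$ is restriction along the fully faithful diagonal $[1]\to[1]^2$. It is therefore a localization, and hence an epimorphism of commutative algebras. It follows that $p\colon C\to LC=C\otimes_{C\otimes C}C$ is an equivalence. The functor $Lf$ is the constant diagram functor. Its right adjoint is $\mathrm{ev}_0$ and its left adjoint is $\mathrm{ev}_1$.

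Let $M_j$ be $\mathrm{Mod}_k$ with $C$ acting through $\mathrm{ev}_j$. It is a retract of $C$ as a $C$-module, by extension by zero, so it is dualizable. We have $M_0\otimes_CM_1=0$. Naturality of $\mathrm{Ch}$ then gives $\mathrm{ev}_0\mathrm{Ch}(M_1)=0=\mathrm{ev}_1\mathrm{Ch}(M_0)$. Hence, for every object $\mathrm{Td}\in LC$,
$$(Lf)^R(\mathrm{Ch}(M_1)\otimes\mathrm{Td})=0=(Lf)^L(\mathrm{Ch}(M_0)\otimes\mathrm{Td}).$$
But $\mathrm{Ch}(f_*M_j)=\mathrm{HH}(\mathrm{Mod}_k)=k$ for both $j$. So neither adjoint of $Lf$ gives a Riemann–Roch formula, whatever the twist.

**Example 7.2 (a prestack that is not 1-affine).** Let $J$ be a nonzero abelian variety over an algebraically closed field, and let $f\colon BJ\to\mathrm{Spec}\,k$. The prestack $BJ$ is the colimit of the smooth proper schemes $J^n$. For every dualizable category $M$ with an action of $J$, Theorem C gives
$$\mathrm{HH}(M^J)\simeq(Lf)_\sharp\mathrm{Ch}(M),$$
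naturally in $M$ and compatibly with the circle actions.

To see that $BJ$ is not 1-affine, twist the trivial action on $\mathrm{Mod}_k$ by a nontrivial $\mathcal L\in\mathrm{Pic}^0(J)$. An invariant object $V$ satisfies $V\otimes\mathcal O_J\simeq V\otimes\mathcal L$. Since $H^*(J,\mathcal L)=0$, this forces $V=0$. So a nonzero sheaf of categories on $BJ$ has zero global sections.

**Example 7.3 (the question of [CCRY]).** Regard a 2-category as a 3-category with only invertible 3-cells, and apply Theorem 4.1.

First take $\mathcal K(C)=\mathrm{Mod}_C$, a rigid $f$ such that $f^R$ is a left adjoint in $\mathrm{Mod}_D$, and $\tau=f^R$. Case (R) is the Riemann–Roch formula of [HSSS, Corollary 5.3].

Next let $\mathcal X$ be the category of spaces and $\mathcal K(X)=\mathrm{Fun}(X,\mathrm{Pr}_{\mathcal V})$, so that $\mathcal S(X)=\mathcal V^X$. Every map is corigid, by Lemma 6.1 with $\mathcal A$ a point. The fibre of $f_!1$ at $y$ is $\mathcal V^{X_y}$. Let $\tau$ be the fibrewise constant diagram functor, and assume that it is a left adjoint; this is the adjointability hypothesis of [CCRY]. Then $F_\tau$ is left Kan extension along $f$. Case (L) expresses the character of an induced local system, with any endomorphism, through the free loop transfer $\overline{\mathrm{Ch}}(\tau)$. This is the induced character formula of [CCRY] for ordinary endomorphisms. The two results are thus the two cases of one theorem.
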